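\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\reg}{\mathrm{reg}}

\title{On the existence of lines in Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex Fano manifold whose Picard group is generated by an
ample class $H$. It is an open problem whether $X$ must contain a line, that
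is, a rational curve of $H$--degree one. We prove that it does in the
following cases:
\begin{itemize}
\item $X$ is a weighted complete intersection, with no condition on the
weights, the degrees or the index;
\item more generally, $X$ is a weighted complete intersection over Fano
manifolds of index at least two that contain lines;
\item a reductive group acts on $X$ with complexity at most three.
\end{itemize}
In all these cases the pseudo--index of $X$ therefore equals its index.
\end{abstract}

\maketitle

\section{Introduction}

By Mori's theorem, a complex Fano manifold $X$ of dimension $n$ is covered by
rational curves of anticanonical degree at most $n+1$ \cite{Mo2}. Suppose that
$\Pic(X)=\ZZ H$ with $H$ ample, and write $-K_X=iH$. The integer $i$ is the
index of $X$, and the least anticanonical degree of a rational curve is the
pseudo--index \cite{W}. The two agree exactly when $X$ contains a
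\emph{line}, meaning a rational curve $C$ with $H\cdot C=1$. Whether a line
always exists is a long-standing question (see \cite[Chapter V]{K1}).

Mori's bound gives a line when $i>(n+1)/2$. For threefolds the answer is
positive, by Shokurov's theorem \cite{Sh} and the classification \cite{IP}. It
is also positive for complete intersections in projective space \cite{DM}.
For the weighted complete intersections introduced by Mori \cite{Mo1},
one--cycles were studied by Minoccheri and Pan \cite{MP} under bounds on the
degrees, and Przyjalkowski \cite{P} gave formulas for Gromov--Witten
invariants, from which lines can be detected in a given family. Our aim is to
treat all weighted complete intersections at once, together with the analogous
constructions in which affine space is replaced by a product of cones.

For an ample line bundle $L$ on a projective variety $Z$, an
\emph{$L$--line} is a rational curve of $L$--degree one, and
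$$
R(Z,L)\,:=\,\bigoplus_{k\geq 0}H^0(Z,L^{\otimes k})\, .
$$
A \emph{weighting} of $R(Z,L)$ is the grading defined by an action of $\CC^*$
on the pair $(Z,L)$ whose weights on $H^0(Z,L^{\otimes k})$ are positive for
all $k>0$. The usual grading is an example.

\begin{thm}\label{thm:main}
Let $X$ be a Fano manifold of dimension $n\geq 2$, and let $H$ be an ample
line bundle with $-K_X=iH$. Let $(Z_1,L_1),\ldots,(Z_k,L_k)$, $k\geq 0$, be
polarized manifolds. Assume that
\begin{itemize}
\item $-K_{Z_j}=r_jL_j$ with $r_j\geq 2$, and $Z_j$ contains an $L_j$--line,
for every $j$;
\item the algebra
$$
A\,=\,R(Z_1,L_1)\otimes\cdots\otimes R(Z_k,L_k)\otimes\CC[y_1,\ldots,y_m]
$$
is graded by weightings of the first $k$ factors and by positive degrees of
the variables;
\item as a graded algebra, $R(X,H)$ is the quotient of $A$ by a homogeneous
regular sequence.
\end{itemize}
Then $X$ contains an $H$--line. If $i\geq 2$ and each $Z_j$ is covered by
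$L_j$--lines, then every point of $X$ lies on an $H$--line.
\end{thm}

The case $k=0$ contains every smooth well formed Fano weighted complete
intersection of dimension at least two, with $H=\cO_X(1)$. Indeed, such a
variety is quasi--smooth and misses the singular locus of the weighted
projective space \cite[Section 2]{PS}, so its homogeneous coordinate ring is
$R(X,H)$. The case $k=1$ contains the Fano manifolds obtained from $Z_1$ by
complete intersections and simple cyclic covers, with the defining line bundles
powers of $L_1$. It also contains the manifolds cut out of cones over the
weighted Grassmannians of Corti and Reid \cite{CR}. The manifolds $Z_j$ need
not be covered by lines for the first conclusion.

The proof starts by replacing lines with equivariant maps from $\CC^2$ to the
affine cone. These are the degree one case of the spaces of binary forms used
by Givental \cite{G}. Taking limits under the $\CC^*$--action, we show that a
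line in $Z_j$ yields such a map avoiding the vertex, whatever the weighting. A
dimension estimate then settles the case $i\geq 2$. When $i=1$ the estimate is
not enough, because the maps that do not come from lines already have the
expected dimension. In that case we realize $X$ as a divisor in a terminal
Fano variety of index two. If no line of this variety were contained in $X$, a
vanishing theorem would force a covering family of lines to pass through one
point, and this is incompatible with terminal singularities.

Limits under $\CC^*$ give a second result, which is proved in
Section~\ref{sec:actions}. The \emph{complexity} of an action of a connected
reductive group is the least codimension of an orbit of a Borel subgroup.

\begin{thm}\label{thm:main2}
Let $X$ be a Fano manifold with $\Pic(X)=\ZZ H$, where $H$ is ample.
\begin{itemize}
\item If a connected reductive group acts on $X$ with complexity at most
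three, then $X$ contains a line.
\item If $X$ contains no line, and has the least dimension among Fano
manifolds of Picard number one with this property, then every action of
$\CC^*$ on $X$ is trivial.
\end{itemize}
\end{thm}

These theorems do not answer the question for an arbitrary Fano manifold of
Picard number one, and that case remains open. We work over $\CC$ throughout.

\section{Cones and equivariant planes}\label{sec:cones}

By a \emph{cone} we mean a scheme $V=\Spec A$, where
$A=\bigoplus_{k\geq 0}A_k$ is finitely generated and $A_0=\CC$. The action of
$\CC^*$ on $V$ extends to $\bA^1$, and $0$ maps $V$ to the vertex, which we
also denote by $0$. Put $V^\times=V\setminus\{0\}$.

We call $V$ \emph{free} if $\CC^*$ acts freely on $V^\times$. In that case
$H=\cO(1)$ is an ample line bundle on $Y=\Proj A$, and $V^\times$ is the
complement of the zero section in $\Tot(H^{-1})$. The natural morphism
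$\Tot(H^{-1})\to V$ is proper and contracts the zero section to the vertex.
The cone $\Spec R(Y,H)$ is free for any ample line bundle $H$.

Let $\CC^*$ act on $\CC^2$ by scalars, and let $(s,t)$ be the coordinates. We
write $\cL(V)$ for the set of equivariant morphisms
$$
u\,:\,\CC^2\,\longrightarrow\, V\, .
$$
If $A$ has generators of degrees $a_1,\ldots,a_N$, then $u$ is given by binary
forms of these degrees satisfying the relations of $A$. Thus $\cL(V)$ is an
affine algebraic set. Rescaling $(s,t)$ contracts it to the zero map, so all
its irreducible components contain the zero map.

For $p\in V$, put
$$
\cL_p(V)\,=\,\{u\in\cL(V);\ u(1,0)=p\}\, .
$$
Rescaling $t$ alone contracts $\cL_p(V)$ to the map $u_p(s,t)=s\cdot p$. Hence
all irreducible components of $\cL_p(V)$ contain $u_p$.

We say that $u$ is \emph{degenerate} if $u(s,t)=\ell(s,t)\cdot p$ for a linear
form $\ell$ and a point $p\in V$.

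\begin{lem}\label{lem:planes}
Let $V$ be a free cone over a polarized variety $(Y,H)$ of dimension $N$.
\begin{enumerate}
\item A non-degenerate $u\in\cL(V)$ maps $\CC^2\setminus\{0\}$ to $V^\times$
and induces a birational morphism from $\PP^1$ onto an $H$--line. Each
$H$--line arises from a four--dimensional set of such maps.
\item The degenerate maps form a subset of $\cL(V)$ of dimension $N+2$. For
$p\neq 0$, those in $\cL_p(V)$ form a subset of dimension one.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\neq 0$. It lifts to an equivariant rational map from
$\CC^2\setminus\{0\}$ to $\Tot(H^{-1})$. By properness the indeterminacy locus
of the lift is finite. This locus is also $\CC^*$--invariant, so it is empty.
The lift amounts to a morphism $g:\PP^1\to Y$ and a non-zero homomorphism
$$
\cO_{\PP^1}(-1)\,\longrightarrow\, g^*H^{-1}\, .
$$
As $H$ is ample, $\deg g^*H$ is $0$ or $1$. If it is $0$, then $g$ is
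constant, the homomorphism is a linear form, and $u$ is degenerate. If it is
$1$, then the homomorphism is an isomorphism and $g$ is the normalization of an
$H$--line.

Conversely, an $H$--line gives such a map after choosing a parametrization of
its normalization and an isomorphism of line bundles. These choices depend on
$3+1$ parameters, and the map extends over the origin because $V$ is affine.
This proves (1).

A non-zero degenerate map determines the pair $(\ell,p)$ up to the action of
$\CC^*$, which gives the dimension $2+(N+1)-1$. The degenerate elements of
$\cL_p(V)$ are the maps $(s+ct)\cdot p$ with $c\in\CC$.
\end{proof}

If $W$ is a Gorenstein cone, its canonical module is freely generated by a
homogeneous element, unique up to a scalar. We denote the degree of this
element by $i(W)$. For an affine space, $i(W)$ is the sum of the weights. For
a free Gorenstein cone over $(Y,H)$ we have $-K_Y=i(W)H$. If $V\subset W$ is
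defined by a regular sequence of degrees $d_1,\ldots,d_c$, then $V$ is
Gorenstein, and adjunction gives
\begin{equation}\label{eq:adj}
i(V)\,=\,i(W)-\sum_{j=1}^c d_j\, .
\end{equation}

\begin{defn}
A \emph{ruled cone} is a Gorenstein cone $W$ with terminal singularities for
which there is a map $u\in\cL(W)$ with
$u(\CC^2\setminus\{0\})\subset W_{\reg}$. It is \emph{fully ruled} if the
points $u(1,0)$, for all such $u$, are dense in $W$.
\end{defn}

An affine space with positive weights is fully ruled. A product of ruled cones
is ruled, and a product of fully ruled cones is fully ruled.

\section{Limits under a weighting}\label{sec:weighting}

We now show that the factors of the algebra $A$ in Theorem~\ref{thm:main}
define ruled cones.

\begin{prop}\label{prop:weighting}
Let $(Z,L)$ be a polarized manifold with $-K_Z=rL$ and $r\geq 2$. Give
$V=\Spec R(Z,L)$ any weighting. If $Z$ contains an $L$--line, then $V$ is
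ruled. If $Z$ is covered by $L$--lines, then $V$ is fully ruled.
\end{prop}

\begin{proof}
By Kodaira vanishing, $V$ is Cohen--Macaulay. It is Gorenstein because $K_Z$
is a multiple of $L$. The resolution $\Tot(L^{-1})\to V$ has a single
exceptional divisor, whose discrepancy is $r-1>0$, so $V$ is terminal (see
\cite[Section 3.1]{K2}).

We write $\lambda\cdot x$ for the usual action of $\CC^*$ on $V$ and
$\rho(\lambda)x$ for the action given by the weighting. The two actions
commute. By Lemma~\ref{lem:planes}, an $L$--line gives a map
$\gamma:\CC^2\to V$ that is equivariant for the usual action and satisfies
$\gamma^{-1}(0)=\{0\}$. Consider the morphism
$$
\Gamma\,:\,\bA^1\times(\CC^2\setminus\{0\})\,\longrightarrow\, V\, ,\qquad
(s,v)\,\longmapsto\,\rho(s)\gamma(v)\, .
$$
Since the weighting is positive, $\Gamma^{-1}(0)$ is the divisor $s=0$.

By properness, $\Gamma$ lifts to $\Tot(L^{-1})$ on an open set $\Omega$ that
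contains the locus $s\neq 0$ and meets the divisor $s=0$. The pullback of the
zero section to $\Omega$ is a non-zero effective Cartier divisor supported on
$s=0$. It is therefore the divisor of $s^w$ for some integer $w\geq 1$.
Consequently
$$
\Gamma_1(s,v)\,:=\,s^{-w}\cdot\rho(s)\gamma(v)
$$
extends to a morphism $\Omega\to V^\times$. As $\Gamma_1$ commutes with
rescaling $v$, we may take $\Omega$ to be invariant under this rescaling.

Choose coordinates for $v$ so that $(0,(0,1))\in\Omega$. The vector $(1,0)$
can be prescribed arbitrarily in this choice. Define
$$
u(s,t)\,=\,\Gamma_1\big(s,(s^w,t^w)\big)\, .
$$
The argument on the right lies in $\Omega$ for all $(s,t)\neq(0,0)$, so $u$ is
a morphism from $\CC^2\setminus\{0\}$ to $V^\times\subset V_{\reg}$. For
$s\neq 0$ we have
$$
u(\lambda s,\lambda t)\,=\,
\lambda^{-w}s^{-w}\cdot\rho(\lambda)\rho(s)\big(\lambda^w\cdot
\gamma(s^w,t^w)\big)\,=\,\rho(\lambda)u(s,t)\, .
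$$
Hence $u$ extends to a $\rho$--equivariant morphism $\CC^2\to V$, and $V$ is
ruled.

Finally, $u(1,0)=\gamma(1,0)$ can be any point of $V^\times$ lying over a point
of an $L$--line. This proves the second statement.
\end{proof}

\section{A dimension computation}\label{sec:dimension}

\begin{prop}\label{prop:ambient}
If $W$ is a ruled cone, then
$$
\dim\cL(W)\,\geq\,\dim W+i(W)\, .
$$
If $W$ is fully ruled, then $\dim\cL_p(W)\geq i(W)$ for every $p\in W$.
\end{prop}

\begin{proof}
Consider the smooth fibration
$$
\cW\,=\,\big((\CC^2\setminus\{0\})\times W_{\reg}\big)/\CC^*
\,\longrightarrow\,\PP^1\, .
$$
Its sections form the open subset of $\cL(W)$ consisting of the maps that send
$\CC^2\setminus\{0\}$ to $W_{\reg}$. This subset is non-empty by hypothesis.

Let $\sigma$ be a section, and put $T=\sigma^*T_{\cW/\PP^1}$. This bundle has
rank $\dim W$. A homogeneous generator of the canonical module of $W$
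identifies $\det T$ with $\cO_{\PP^1}(i(W))$. By deformation theory
\cite[Section II.1]{K1}, the space of sections has dimension at least
$$
\chi(T)\,=\,\dim W+i(W)
$$
at $\sigma$. Likewise, the space of sections that agree with $\sigma$ at a
given point has dimension at least $\chi(T(-1))=i(W)$ at $\sigma$. This proves
the first inequality. When $W$ is fully ruled, it also proves the second for a
dense set of points $p$.

The map $p\mapsto u_p$ is a section of the evaluation morphism $\cL(W)\to W$,
and $\dim\cL_p(W)$ is the local dimension of the fibre at $u_p$. The local
dimension of the fibres of a morphism is upper semicontinuous on the source.
Hence the second inequality holds for every $p$.
\end{proof}

\begin{prop}\label{prop:ci}
Let $W$ be a ruled cone, and let $V\subset W$ be defined by a homogeneous
regular sequence. Then
$$
\dim\cL(V)\,\geq\,\dim V+i(V)\, .
$$
If $W$ is fully ruled, then $\dim\cL_p(V)\geq i(V)$ for every $p\in V$.
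\end{prop}

\begin{proof}
Let $f_1,\ldots,f_c$ be the sequence, with degrees $d_1,\ldots,d_c$. For
$u\in\cL(W)$, the function $f_j\circ u$ is a binary form of degree $d_j$. Thus
$\cL(V)$ is defined in $\cL(W)$ by $\sum_j(d_j+1)$ equations. They all vanish
at the zero map, which lies on every component of $\cL(W)$. By Krull's
theorem, Proposition~\ref{prop:ambient} and \eqref{eq:adj},
$$
\dim\cL(V)\,\geq\,\dim W+i(W)-c-\sum_j d_j\,=\,\dim V+i(V)\, .
$$

Now let $p\in V$ and $u\in\cL_p(W)$. The coefficient of $s^{d_j}$ in
$f_j\circ u$ is $f_j(p)=0$. So $\cL_p(V)$ is defined in $\cL_p(W)$ by
$\sum_jd_j$ equations, all of which vanish at $u_p$. The same argument gives
the second inequality.
\end{proof}

\section{Lines in a fundamental divisor}\label{sec:divisor}

To handle index one we use the following theorem of Mumford
\cite[Theorem 2]{Mu}. Let $F$ be a normal complex projective variety, and let
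$M$ be the pullback of an ample line bundle under a morphism from $F$ onto a
projective variety of dimension at least two. Then
\begin{equation}\label{eq:mumford}
H^1(F,M^{-1})\,=\,0\, .
\end{equation}

\begin{prop}\label{prop:divisor}
Let $Y$ be a Gorenstein projective variety of dimension $n+1\geq 3$ with
terminal singularities. Assume that $-K_Y=2H$ for an ample line bundle $H$,
and that $Y$ has a family of $H$--lines of dimension at least $n$. Then every
irreducible divisor $D\in|H|$ contains an $H$--line.
\end{prop}

\begin{proof}
A curve of degree one cannot degenerate to a reducible or non-reduced cycle.
Hence, by \cite[Section II.2]{K1}, there are a normal projective variety $F$
with $\dim F\geq n$, a $\PP^1$--bundle $q:U\to F$, and a morphism $e:U\to Y$
that maps each fibre birationally onto a line. Each line comes from only
finitely many fibres.

The line bundle $e^*H$ has degree one on the fibres of $q$. So $S=q_*e^*H$ is
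a vector bundle of rank two, and $U$ is its projective bundle of rank one
quotients, with tautological line bundle $e^*H$.

Suppose that $D$ contains no line. The equation of $D$ then gives a nowhere
vanishing section of $S$, and hence an exact sequence
\begin{equation}\label{eq:ext}
0\,\longrightarrow\,\cO_F\,\longrightarrow\, S\,\longrightarrow\,
M\,\longrightarrow\, 0
\end{equation}
with $M$ a line bundle. The quotient $M$ defines the section of $q$ whose
image is $e^{-1}(D)$. Composing this section with $e$ gives a morphism
$g:F\to D$ with $M=g^*H$.

We claim that $g$ is finite. Otherwise, let $B$ be the normalization of a
curve contracted by $g$, and let $U_B$ be the corresponding ruled surface. The
pullback of $M$ to $B$ is trivial, so \eqref{eq:ext} gives
$$
(e^*H)^2\cdot U_B\,=\,\deg(S|_B)\,=\,0\, .
$$
But $e(U_B)$ contains infinitely many lines and is therefore a surface. This
contradicts the ampleness of $H$ and proves the claim. Since
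$\dim F\geq n=\dim D$, the morphism $g$ is surjective.

As $n\geq 2$, the vanishing \eqref{eq:mumford} shows that \eqref{eq:ext}
splits. A splitting $S\to\cO_F$ defines a section $\tau$ of $q$ that is
disjoint from $e^{-1}(D)$ and satisfies $\tau^*e^*H\cong\cO_F$. Since $H$ is
ample, $e\circ\tau$ is constant, with value a point $o\notin D$. Thus all the
lines of the family pass through $o$. The irreducible closed set $e(U)$
contains both $D$ and $o$, so $e(U)=Y$.

Choose a resolution $\mu:\widetilde Y\to Y$ for which $\mu^{-1}(o)$ is a
divisor. Since $Y$ is Gorenstein and terminal,
$$
K_{\widetilde Y}\,=\,\mu^*K_Y+\sum_j a_jE_j\, ,\qquad a_j\geq 1\, ,
$$
where the sum runs over all exceptional divisors. Let $\widetilde C$ be the
strict transform of a general line of the family. It lies in none of the $E_j$
and it meets $\mu^{-1}(o)$. Therefore
$$
-K_{\widetilde Y}\cdot\widetilde C\,=\,
2-\sum_ja_j\,E_j\cdot\widetilde C\,\leq\, 1\, .
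$$
On the other hand, the curves $\widetilde C$ sweep out a dense subset of
$\widetilde Y$. So a general one is free \cite[Section II.3]{K1}, and has
anticanonical degree at least two. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $W=\Spec A$ and $V=\Spec R(X,H)$. By Proposition~\ref{prop:weighting}, the
cone $W$ is ruled, and it is fully ruled if each $Z_j$ is covered by lines.
Let $f_1,\ldots,f_c$, of degrees $d_1,\ldots,d_c$, be the regular sequence
defining $V$. We have $\dim V=n+1$ and $i(V)=i$.

Assume first that $i\geq 2$. Proposition~\ref{prop:ci} gives
$\dim\cL(V)\geq n+3$. By Lemma~\ref{lem:planes}, some element of $\cL(V)$ is
non-degenerate, and so $X$ contains a line. If $W$ is fully ruled, then
$\dim\cL_p(V)\geq 2$ for every $p\in V^\times$. The same lemma then gives a
line through the image of $p$ in $X$.

Assume now that $i=1$. Let $x$ be a new variable of degree one, choose a
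general point $b=(b_1,\ldots,b_c)\in\CC^c$, and let $V'\subset W\times\bA^1$
be the cone defined by
$$
f_j-b_jx^{d_j}\,=\,0\, ,\qquad 1\leq j\leq c\, .
$$
Its intersection with $x=0$ is $V$. Since $W$ is Cohen--Macaulay, these
equations together with $x$ form a regular sequence. Hence $V'$ is Gorenstein
of pure dimension $n+2$, and $i(V')=2$ by \eqref{eq:adj}. The cone $V'$ is
free, because $V$ is free and $x$ has degree one.

Let $(Y,H)$ be the polarized scheme defined by $V'$. Then $-K_Y=2H$, and $X$
is the Cartier divisor $x=0$, which belongs to $|H|$. As $X$ is smooth, $Y$ is
smooth along $X$. Every irreducible component of $Y$ meets the connected ample
divisor $X$, so $Y$ is irreducible. The complement $Y\setminus X$ is the fibre
over $b$ of
$$
(f_1,\ldots,f_c)\,:\,W\,\longrightarrow\,\CC^c\, .
$$
A general fibre of a morphism from a terminal variety is terminal, by generic
smoothness on a log resolution (cf.\ \cite[Lemma 5.17]{KM}). Thus $Y$ has
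terminal singularities.

Apply Proposition~\ref{prop:ci} to $V'$ inside the ruled cone $W\times\bA^1$.
We get
$$
\dim\cL(V')\,\geq\, n+4\, .
$$
By Lemma~\ref{lem:planes}, the degenerate maps have dimension $n+3$, and each
line accounts for a four--dimensional set of maps. Hence $Y$ has a family of
lines of dimension at least $n$. Proposition~\ref{prop:divisor} now shows that
$X$ contains a line.
\end{proof}

\begin{rmk}
The hypothesis $n\geq 2$ enters through \eqref{eq:mumford}, and it cannot be
removed. A smooth plane conic with $H=\cO(1)$ satisfies the other hypotheses
of Theorem~\ref{thm:main}, with $k=0$ and $i=1$, and contains no $H$--line.
\end{rmk}

\section{Fano manifolds with a group action}\label{sec:actions}

We recall the theorem of Bia{\l}ynicki-Birula \cite{BB}. Let $\CC^*$ act on a
projective manifold $X$. The connected components $X_j$ of the fixed locus are
smooth, and the sets
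$$
X_j^+=\{x\in X;\ \lim_{s\to 0}s\cdot x\in X_j\}\, ,\qquad
X_j^-=\{x\in X;\ \lim_{s\to\infty}s\cdot x\in X_j\}
$$
are smooth and locally closed. The limit maps $X_j^\pm\to X_j$ are Zariski
locally trivial bundles of affine spaces. Their fibres over $x\in X_j$ are
equivariantly isomorphic, and tangent, to the parts of $T_xX$ of positive and
of negative weight respectively. The sets $X_j^+$ partition $X$. Exactly one
of them is open, and we denote it by $X_0^+$.

The description of $X_0$ below is of a familiar kind (compare \cite{BWW}). We
need it for the integral Picard group.

\begin{prop}\label{prop:source}
Let $\CC^*$ act on a Fano manifold $X$ with $\Pic(X)=\ZZ H$, where $H$ is
ample.
\begin{enumerate}
\item If $\dim X_0>0$, then $X_0$ is a Fano manifold whose Picard group is
generated by $H|_{X_0}$.
\item If $X_0$ is a point, then the closure of some orbit is a line.
\end{enumerate}
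\end{prop}

\begin{proof}
The restriction $\Pic(X)\to\Pic(X_0^+)$ is surjective, and the restriction
$\Pic(X_0^+)\to\Pic(X_0)$ is an isomorphism. Hence $H|_{X_0}$ generates
$\Pic(X_0)$. The manifold $X$ is rationally connected \cite[Chapter V]{K1} and
rationally dominates $X_0$, so $X_0$ is rationally connected as well. If
$\dim X_0>0$, then $K_{X_0}$ has negative degree on a free rational curve. It
is therefore a negative multiple of $H|_{X_0}$, which proves (1).

Suppose that $X_0$ is a point, so that $X_0^+$ is an affine space. Its
complement $D$ has pure codimension one. Since an affine space has trivial
Picard group and only constant units, the components of $D$ form a basis of
$\Pic(X)$. Thus $D$ is irreducible and $D\in|H|$.

The divisor $D$ is a finite union of strata. One of them, say $X_1^+$, is
dense in $D$, and being locally closed it is open in $D$. Take $x\in X_1$. The
part of $T_xX$ of negative weight is complementary to $T_xD$, so it has
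dimension one. The fibre of $X_1^-\to X_1$ over $x$ is therefore an affine
line transverse to $D$ at $x$. It consists of $x$ and a single orbit $O$.

The orbit $O$ is not contained in the invariant divisor $D$, so it is disjoint
from $D$. Hence $O\subset X_0^+$, and its other limit point is $X_0$, which
does not lie on $D$. The rational curve $\overline O$ thus meets $D$ only at
$x$, and does so transversally. So $H\cdot\overline O=1$.
\end{proof}

\begin{lem}\label{lem:three}
A Fano manifold of Picard number one and dimension at most three contains a
line.
\end{lem}

\begin{proof}
In dimensions one and two the manifold is a projective space. By Iskovskikh's
classification \cite{IP}, a Fano threefold of Picard number one is a weighted
complete intersection, or a linear section of the Grassmannian
$\mathrm{Gr}(2,5)$, or has index one and very ample anticanonical bundle.
Theorem~\ref{thm:main} applies in the first two cases. In the third case, the
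existence of a line is Shokurov's theorem \cite{Sh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Let $B=TU$ be a Borel subgroup of the acting group, where $T$ is a maximal
torus and $U$ is the unipotent radical. Choose a one--parameter subgroup
$\lambda$ of $T$ that has the same fixed locus in $X$ as $T$ and satisfies
$$
\lim_{s\to 0}\lambda(s)\,v\,\lambda(s)^{-1}\,=\,1
\qquad\text{for all } v\in U\, .
$$
A general element of the interior of the dominant chamber has both properties.
For $x\in X$ and $b\in B$ it follows that
$$
\lim_{s\to 0}\lambda(s)\,bx\,=\,\lim_{s\to 0}\lambda(s)\,x\, .
$$
Thus, for the action of $\lambda$, the surjection $X_0^+\to X_0$ is constant
on $B$--orbits. A general $B$--orbit has codimension at most three, so
$\dim X_0\leq 3$. If $X_0$ is a point, Proposition~\ref{prop:source}(2) gives
a line in $X$. Otherwise Proposition~\ref{prop:source}(1) and
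Lemma~\ref{lem:three} give a rational curve of $H$--degree one in $X_0$. This
proves the first statement.

For the second, suppose that $\CC^*$ acts non-trivially on $X$. Since $X$
contains no line, Proposition~\ref{prop:source} shows that $X_0$ is a Fano
manifold of positive dimension whose Picard group is generated by $H|_{X_0}$.
It contains no line either. As $\dim X_0<\dim X$, this contradicts the
minimality of $\dim X$.
\end{proof}

\end{document}
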